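\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{coroll}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Lines on Arbitrary Cubic Hypersurfaces\\ over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By Chevalley's theorem \cite{Chev}, a cubic form over a finite field has a
non-trivial zero as soon as it has four variables. The norm form of the cubic
extension shows that three are not enough. We shall find the corresponding
threshold for lines.

Let $k=\F_q$ have characteristic $p$, let $f$ be a cubic form over $k$ in $n$
variables, and let $X$ be the hypersurface $f=0$. Two applications of
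Chevalley's theorem give a $k$-line on $X$ when $n\ge8$. Debarre, Laface and
Roulleau \cite{DLR} deduced from theorems of Esnault \cite{E} and
Fakhruddin--Rajan \cite{FR} that $n\ge7$ suffices. When $n=6$ the variety of
lines has trivial canonical class, and these theorems do not apply. Here it is
shown in \cite{DLR} that $X$ contains a $k$-line if it is smooth and $q\ne3$.
On the basis of computations the authors suggest that every cubic fourfold over
$\F_3$ contains one too. Their argument for $q\ge5$ uses the Weil conjectures,
and so needs smoothness, while for $q=2$ singular cubics are also covered (see
\cite{AKPW}). The problem was raised again by Kedlaya in \cite{PS}. There
Elkies asked whether, for special cubics with $n=5$ or $6$, the variety of
lines can split into Galois conjugates and so lack rational points even for
large $q$.

Our result makes no assumption on the field or on the singularities.
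\begin{theorem}\label{main}
Every cubic form in six variables over a finite field vanishes identically on
a two-dimensional subspace.
\end{theorem}

Six is best possible for every $q$. Let $N$ be the norm from $E=\F_{q^3}$ to
$k$, and consider the form $x_0z^2-N(w)$ in five variables. A $k$-line on this
threefold would meet $x_0=0$ at the point $x_0=w=0$. The form would then vanish
for all $z$ and some non-zero $(x_0,w)$, which is impossible. Thus the
behaviour that Elkies asked about occurs for threefolds, but never for
fourfolds. We do not address smooth threefolds, for which \cite{DLR} leaves
$q=7,8,9$ open.

Averaging Theorem \ref{main} over six-dimensional subspaces gives an analogue
of Warning's lower bound \cite{Warn} for the number of zeros.
\begin{coroll}
If $n\ge6$, the number of $k$-lines on $X$ is at least
\[\frac{(q^n-1)(q^{n-1}-1)}{(q^6-1)(q^5-1)}\ge q^{2n-12}.\]
\end{coroll}

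The proof shows that a counterexample would restrict to $N(w)$ on some
$\PP^3$, and then counts points on the hyperplanes through this $\PP^3$. From
\cite{DLR} we take the use of the Galkin--Shinder formula, the link with curves
of genus 4 having no quadratic points, and the idea of a congruence modulo $p$,
which is partly due to Kedlaya. The only result of machine computation that we
use is the uniqueness of one curve over $\F_3$, due to Faber, Grantham and Howe
\cite{FG,FGH}.

\section{Proofs}

Suppose from now on that $X\subset\PP^5$ contains no $k$-line. Put
$K=\F_{q^2}$, $n_r=\#X(\F_{q^r})$ and
\[\tau_r=q^{-r}\bigl(n_r-\#\PP^4(\F_{q^r})\bigr).\]
We recall that a ternary cubic form with no non-trivial zero over a finite
field is a norm form.

\begin{lemma}\label{l1}
Every point of $X(k)$ is smooth, and lies on no $K$-line of $X$. Moreover
$\tau_1^2+\tau_1+1\equiv0\pmod p$, so that $q$ is odd and $q\ne5$, and
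\begin{equation}\label{gs}
n_2=(1+q^4)^2-(n_1-1-q^4)^2.
\end{equation}
\end{lemma}

\begin{lemma}\label{l2}
There is a ``norm solid'', that is, a $\PP^3$ over $k$ with coordinates
$(w,z)\in E\times k$ on which $f=-N(w)$.
\end{lemma}

The point $w=0$ of this solid is smooth on $X$, and we take $x_0=0$ as its
tangent hyperplane. After a translation of $z$ we have
\begin{equation}\label{form}
f=x_0z^2+2x_1\lambda(x_1,w)z-G(x_0,x_1,w),\qquad G(0,0,w)=N(w),
\end{equation}
with $\lambda$ linear. The sections $x_1=tx_0$ are then governed by
\[D_t(w)=t^2\lambda(t,w)^2+G(1,t,w).\]

Consider any polynomial $D(w)$ over $k$ with leading part $N(w)=w_1w_2w_3$,
where the $w_j$ are the conjugates of $w$. With $\chi$ the quadratic character,
put
\[a(D)=-q^{-1}\sum_{w\in E}\chi(D(w)).\]
Set $w_3=u$ and homogenize in $w_1,w_2$, to obtain a ternary quadratic form.
Let $\delta(u)=\delta_4u^4+\dots+\delta_0$ be $-4$ times its determinant, and
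let $\Phi=x^3+Ax^2+Bx+C$ be the resolvent cubic, so that
\[A=\delta_2,\quad B=\delta_1\delta_3-4\delta_0\delta_4,\quad
C=\delta_0\delta_3^2+\delta_1^2\delta_4-4\delta_0\delta_2\delta_4.\]
The binary quartic $\delta$ and the cubic $\Phi$ have the same discriminant
$\Delta$. A translation of $w$ merely translates $u$ and $x$, and we normalize
it so that $D=N(w)+\Tr(\alpha w^2+\beta w)+\gamma$. Then
\[\delta=(u^2-4\alpha_1\alpha_2)(\alpha_3u^2+\beta_3u+\gamma)
-\beta_1\beta_2u+\alpha_1\beta_2^2+\alpha_2\beta_1^2.\]
On expanding, one finds that $A,B,C$ are symmetric in the indices $1,2,3$, and
so lie in $k$.

\begin{lemma}\label{l3}
If $\Delta\ne0$ then $a(D)$ is the trace of Frobenius of the curve
$y^2=\Phi(x)$. If $\Delta=0$, so that $\Phi$ is a translate of $x^2(x+\mu)$,
then $a(D)=\chi(\mu)$ apart from certain exceptional $D$. After a translation
these have the shape
\begin{equation}\label{exc}
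D=N(w)+c(\Tr(lw)+m)^2,\qquad c\ne0,\ (l,m)\ne(0,0),
\end{equation}
with $\mu=cm^2$, and $a(D)$ is $\chi(c)(q+1)$ or $\chi(c)q$ according as
$m\ne0$ or $m=0$. The same holds over $K$, and passing from $k$ to $K$ does not
affect whether $D$ is exceptional.
\end{lemma}

Write $a_t$ for $a(D_t)$ computed over $k$, and $a'_t$ for the same over $K$.
The section $x_1=tx_0$ has $1+q^3-qa_t$ points. By Lemma \ref{l1} the forms
$\lambda$ and $G(0,x_1,w)$ have no common non-trivial zero over $K$, and in
particular $\lambda\ne0$. Hence the section $x_0=0$ has $1+q^3-q(a_\infty-1)$
points, and similarly over $K$, if we put
\[(a_\infty,a'_\infty)=\begin{cases}(1,1),&\lambda\in kx_1,\\
(q+1,q^2+1),&\text{otherwise}.\end{cases}\]
We call $t\in\PP^1(K)$ \emph{bad} if $a'_t\ge q^2$. Otherwise $a'_t\le2q$. We
now regard $A,B,C,\Delta$ as polynomials in $t$.

\begin{lemma}\label{l4}
Let $q=3$. Then $A$ and $\Delta$ extend to binary forms of degrees $4$ and
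$24$, with $A(\infty)=1$ and $\Delta(\infty)=0$. Let $s$ be a local parameter at
a bad point $t$. If $A(t)\ne0$ then $s^3\mid\Delta$. If $A(t)=0$ then, after
translating $x$ by an element of $\bar k[s]$, we have $s^2\mid B$ and
$s^2\mid C$, and also $s^3\nmid C$ when $t\in k$.
\end{lemma}

We first deduce Theorem \ref{main} from these lemmas. Let $S$ and $S'$ be the
sums of $a_t$ over $\PP^1(k)$ and of $a'_t$ over $\PP^1(K)$. Adding up the
sections gives $n_1=1+q^4+q(q^2+1-S)$, and likewise for $n_2$. Thus
$\tau_1\equiv-S\pmod q$, and (\ref{gs}) becomes
\begin{equation}\label{SS}
S'=(q^2-1)^2+(q^2+1-S)^2.
\end{equation}

Suppose that $q\ge7$. If $g$ points are not bad then
$S'\le(q^2+1)^2-g(q-1)^2$, so that $g\le5$. The degrees of
$\alpha,\beta,\gamma$ in $t$ are at most $2,4,6$, so those of $A,B,C,\Delta$ are
at most $6,12,18,36$. Since $\Delta$ has at least $44$ zeros it vanishes
identically, and $\mu$ is given by a polynomial in $k[t]$ of degree at most 6.
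This takes at most five non-square values on $K$. If it were not a constant
times a square, Weil's bound would give at least $(q^2-4q-7)/2\ge7$ such
values. So $\mu=c\nu(t)^2$.

If $\mu\ne0$, let $\nu$ have $z_1$ zeros in $k$ and $z_2$ zeros in $K$. Then
$S\equiv1\pm z_1$ and $S'\equiv1-z_2\pmod q$, whence $q\mid z_1^2+z_2$ by
(\ref{SS}). As $z_1\le z_2\le3$ and $z_2-z_1$ is even, this forces $z_1=0$.
Therefore $S\equiv1\pmod q$, which also holds if $\mu=0$. But then
$\tau_1\equiv-1$, contrary to Lemma \ref{l1}.
\bigskip

It remains to treat $q=3$. Write $K=k(i)$ with $i^2=-1$, so that the
non-squares are $\pm1\pm i$. The three conjugate pairs in $\PP^1(K)$ are
represented by $i$, $\zeta=1+i$ and $\xi=-1+i$. For $t\in\PP^1(k)$ we call
$(a_t,a'_t)$ the \emph{type} of $t$, and put $\omega_t=(a_t+a'_t)/2$. By
(\ref{SS}),
\[T:=\sum_{t\in\PP^1(k)}\omega_t+a'_i+a'_\zeta+a'_\xi
=38+\tfrac12(S-8)(S-11).\]
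Lemma \ref{l1} gives $S\equiv2\pmod3$. Hence
\begin{equation}\label{T}
\text{either $T=38$ and $S\in\{8,11\}$, or $T\ge47$.}
\end{equation}

Since $A$ is the Hasse invariant, both $a_t$ and $a'_t$ are congruent modulo 3
to the quadratic character of $A(t)$ in the relevant field. By Lemma \ref{l3}
the possible types, with $\omega_t$ as a subscript, are
\[\begin{array}{ll}
A=1:&(4,10)_7,\ (1,1)_1,\ (1,-5)_{-2},\ (-2,-2)_{-2};\\
A=0:&(3,9)_6,\ (3,3)_3,\ (-3,9)_3,\ (0,0)_0,\ (-3,3)_0,\ (0,-6)_{-3};\\
A=-1:&(-4,10)_3,\ (-1,1)_0,\ (2,-2)_0,\ (-1,-5)_{-3}.
\end{array}\]
Here $\Delta=0$ precisely when $a'_t\in\{0,1,9,10\}$, and $\Delta=1$ for the
types $(\pm3,3)$. A pair at which $A$ is a non-zero square contributes 10 to
$T$ if it is bad, and at most 4 otherwise. If $A=0$ these numbers are 9 and 6.
If $A$ is a non-square the pair contributes at most 5.

We need some traces over $K$. The polynomial $x^3+x^2$ takes the value $0$
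twice, $-1$ three times, and each of $\pm1\pm i$ once. If $A\ne0$ then
$y^2=\Phi$ is the twist by $A$ of $y^2=x^3+x^2-\rho$, where $\rho=\Delta/A^6$.
It follows that
\begin{equation}\label{rho}
a'_t=5\Rightarrow\rho=1,\quad a'_t=4\Rightarrow\rho=1\pm i,\quad
a'_t=2\Rightarrow\Re\rho=-1,
\end{equation}
and that $a'_t<0$ if $A$ is a square and $\rho=\pm1$. If $A=0$, then $a'_t=3$
implies $B^2=1$, while $a'_t=6$ implies that $B^2=-1$ and that $\Phi$ has a root
in $K$.

In characteristic 3 we have
\begin{equation}\label{De}
\Delta=A^2B^2-B^3-A^3C,\qquad \Omega:=\Delta'/A=-A'B^2-ABB'-A^2C'.
\end{equation}
Since $3\mid24$, the derivative $\Delta'$ is a form of degree 22, and $\Omega$
one of degree 18. By Lemma \ref{l4}, $\Omega$ vanishes to order at least 3 at
each bad point. At a bad simple zero of $A$ the order of $\Delta$ is at least 5,
with equality if the point is rational. The values of $A$ on $\PP^1(k)$ add up
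to $S\equiv-1$, which means that the coefficient of $t^2$ in $A$ is 1. So $A$
times a non-zero cube is never a derivative. Consequently
\begin{equation}\label{five}
\begin{array}{c}\text{if a rational bad point is a simple zero of $A$,}\\
\text{then there are at most five bad points.}\end{array}
\end{equation}

We may assume that we are in one of the following situations.
\begin{itemize}
\item[(I)] Some rational point has type $(3,9)$.
\item[(II)] No rational point has type $(3,9)$, and some has type $(1,1)$.
\end{itemize}
Indeed, suppose that $\lambda\notin kx_1$. Then $G(0,x_1,w)$ is a norm form on
$\lambda=0$, and agrees with $N(w)$ where $x_1=0$. Translating $w$ by a multiple
of $x_1$ we therefore obtain
\begin{equation}\label{inf}
G(0,x_1,w)=N(w)+2x_1\lambda\lambda_1,\qquad\lambda(1,0)\ne0,
\end{equation}
with $\lambda_1$ linear. Now $x_0=z-\lambda_1=0$ is another norm solid. The
hyperplane $x_0=0$ is not tangent at its rational point, and so has type
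$(3,9)$ in the new pencil.

From here on we change the coordinate $t$ freely by $GL_2(k)$. The values of
$A$ on $\PP^1(k)$ include 1 and have sum $-1$, which leaves three patterns.
Below, $c$ and $j$ denote elements of $k$.

For the pattern $(1,1,1,-1)$ we take $A=1+t^2-t^4+c(t^3-t)$. Then
$A(j+i)=-1+i(c-j)$, so the pairs contribute at most 20. We are in (II), and
$T\le1+7+7+3+20=38$. Equality would give $S=5$, contrary to (\ref{T}).

For $(1,-1,-1,0)$ we take $A=1+t^2+c(t^3-t)$, so that $A(j+i)=j^2+i(c-j)$. The
pairs contribute at most 25, and at most 19 if $c=0$. In (II) we get $T\le35$.
In (I) we get $T\le44$, so $S\ge8$ and the type $(-4,10)$ is absent. Then
$T\le13+25$. Equality needs $c\ne0$ and six bad points, contrary to
(\ref{five}).

For $(1,1,0,0)$ we may take $A=t^2$ or $A=t^3+t^2-t$, with $0$ of type $(3,9)$
in (I). In (II) the rational points contribute at most 14. Hence $S\ge8$, and
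at least two pairs are bad. If all three are bad, then $A=t^2$ and one of
$0,\infty$ has type $(3,3)$. Otherwise (\ref{T}) shows that the pairs contribute
exactly 24 and that, after $t\mapsto-1/t$ if necessary,
\begin{equation}\label{II}
\Delta(0)=\Delta(\infty)=1,\qquad\Delta(-1)=0,\qquad\text{$1$ is bad}.
\end{equation}
\medskip

\emph{The case $A=t^2$.} Let $W=\sum W_jt^j$ be the monic polynomial, of degree
$d$ say, whose roots are the bad points other than $0$ and $\infty$. Write
$\Delta=W^3U$, where $U=\sum U_jt^j$ has degree at most $e=24-3d$. By
(\ref{De}),
\[\Delta=\Delta_0+\Delta_3t^3+\Delta_0^2t^4-\Delta_0\Delta_3t^5+O(t^6),\]
and similarly at $\infty$. In particular
\[U_1=U_2=U_{e-1}=U_{e-2}=0,\quad U_4=W_0U_0^2,\quad U_{e-4}=U_e^2.\]
If $d\ge6$ this gives $U_0=U_e=0$, which disposes of three bad pairs in (II).
Under (\ref{II}) we have $d=5$, and the two expansions yield
\[U=W_0-(1+W_1)t^3+W_0t^4+t^5-(W_0+W_4)t^6+t^9.\]
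The condition $U(-1)=0$ reads $W_0+W_1-W_4=1$. Of the three possible $W$, only
$(t-1)(t^4+1)$ satisfies it. This gives $\rho(i)=1$, whereas $a'_i=4$,
contradicting (\ref{rho}).

In (I), Lemma \ref{l4} shows that $t^6\mid U$, $U_7=0$ and $(U_6,U_8)\ne(0,0)$.
If $\infty$ is bad then likewise $\deg U\le e-6$ and $U_{e-7}=0$. Hence $d\le5$.
If $d=5$ then $U=U_6t^6$, so $\infty$ has type $(0,0)$ and
$T\le6+0+7-2+24=35$. Now let $d\le4$. If $W$ has $r$ irreducible factors then
$T\le20+\omega_\infty+6r$, so $r$ is 2 or 3.

If $r=2$ then equality holds. So $\infty$ has type $(3,9)$, $\Delta(\pm1)=0$, and
each pair that is not bad contributes 4. Here $d=2$ gives $S=14$, and $d=4$
gives $U=U_6t^6$, both of which are impossible. Thus $d=3$ and
$U=U_6t^6+U_9t^9$.

If $r=3$ then $\pm1$ are bad, and $a_\infty\le0$ by (\ref{T}). Either
$\omega_\infty=0$ and the other two pairs contribute $4,4$, or $\infty$ is bad
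and they contribute $4,1$.

For either value of $r$ we therefore have
\[\rho=\bigl((t^2-1)P/t^2\bigr)^3\bigl(b_0+b_1t^3+\epsilon(t^2+t^6)\bigr),
\quad\epsilon\in\{0,1\},\quad(b_0,\epsilon)\ne(0,0),\]
where, after $t\mapsto-t$ if necessary, $P$ is $t^2+1$ or $t^2+t-1$. The other
two pairs contribute $4,4$, or else $4,1$ with $b_1=\epsilon=0$. For $P=t^2+1$
the real parts of $\rho(\zeta)$ and $\rho(\xi)$ are $-b_1$ and $b_1$, contrary
to (\ref{rho}). For $P=t^2+t-1$ we have
\[\rho(\xi)=b_1-b_0+ib_1,\qquad
\rho(i)=b_1-b_0-\epsilon+i(b_0+b_1+\epsilon).\]
If $b_1=\epsilon=0$ then $a'_\xi<0$. Otherwise both values must be $1\pm i$.
This forces $\epsilon=0$, $b_0=1$, $b_1=-1$, and then $\rho(i)=1$, a
contradiction.
\medskip

\emph{The case $A=t^3+t^2-t$.} Now $A(i)=-1+i$, $A(\zeta)=0$ and $A(\xi)=-i$.
In (I), the bound for $T$ is 26 if $0$ is the only bad point. It rises by 6 for
each of $1,-1,\xi$ that is bad, and by 3 for each of $\infty,\zeta$. By
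(\ref{five}) we have $T\le44$, so $T=38$, and $a_\infty\le0$ if both of $\pm1$
are bad. Up to $t\mapsto-1/t$ this leaves cases (a)--(f) below, while (g) is
situation (II). Here $W$ is the monic polynomial whose roots are the finite bad
points.
\[\begin{array}{c|l|l|c|c}
&\text{bad}&\text{conditions}&W(i)&W(\zeta)\\\hline
\text{(a)}&0,\infty,\pm1&(a'_i,a'_\zeta,a'_\xi)=(5,6,4)&i&i\\
\text{(b)}&0,\pm1,\zeta&a'_i=5,\ \omega_\infty=0&-1+i&0\\
\text{(c)}&0,\pm1,\xi&\omega_\infty=8-a'_i-a'_\zeta\le0&1+i&-1+i\\
\text{(d)}&0,\infty,1,\xi&a'_\zeta\in\{3,6\}&1&1\\
\text{(e)}&0,\infty,1,\zeta&a'_i=5,\ \Delta(-1)=0&i&0\\
\text{(f)}&0,\kappa,\xi&a'_i=5,\ a'_\zeta=6,&&\\
&(\kappa=\pm1)&\Delta(-\kappa)=0,\ \Delta(\infty)=1&&\\
\text{(g)}&1,\zeta,\xi&(\ref{II})&&0
\end{array}\]
Write $\Delta=W^3U$ and $\Omega=W^3V$. Then $\deg U\le12$, $\deg V\le6$ and
$U'=AV$. Since $AV$ has no terms in $t^2,t^5,t^8$, we obtain
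\begin{align*}
V&=(g_0+g_1t^3)(1+t)+(h_0+h_1t^3)(t^3-t^2),\\
U&=\sum_{j=0}^4v_jt^{3j}+(g_0+g_1t^3)(t^2-t^4-t^5)+(h_0+h_1t^3)(t^4-t^5+t^7).
\end{align*}
Consequently
\begin{align*}
U(\pm1)&=v_0+v_2+v_4+h_0-g_1\pm(v_1+v_3-g_0+h_1),\\
\Re U(i)&=v_0-v_2+v_4+g_0-g_1+h_0+h_1,\\
\Im U(i)&=v_3-v_1-g_0-g_1+h_0-h_1,\\
\Re U(\zeta)&=v_0+v_1+v_3-v_4-g_0-g_1-h_0+h_1,\\
\Im U(\zeta)&=v_2+v_3-v_1+g_1-h_0,\\
\Im U(\xi)&=v_3-v_1-v_2-g_0+g_1-h_0-h_1,\\
V(\zeta)&=h_0+h_1-g_0+i(g_0-g_1-h_1).
\end{align*}
By the definition of $\rho$ and (\ref{De}) we also have
\begin{gather*}
W(i)^3U(i)=-i\rho(i),\qquad W(\zeta)^3U(\zeta)=-B(\zeta)^3,\\
B(\zeta)^2=(1+i)W(\zeta)^3V(\zeta).
\end{gather*}
Moreover $\Delta=\Delta_0+\Delta_0^2t^2+\cdots$ at $0$, and similarly at
$\infty$. With five bad points we have $v_4=g_1=h_1=0$. If $0$ is bad then
$v_0=0\ne g_0$, and if $\zeta$ is bad then $U(\zeta)=0$. Each case now gives a
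contradiction.

(a) Here $v_4=0$ and $W(\xi)=i$. The conditions give $U(i)=1$,
$U(\zeta)=\pm1$, $\Im U(\xi)=-1$ and $V(\zeta)=1+i$. However
\[\Re U(i)-\Im U(\zeta)+\Im U(\xi)=h_0-g_1=\Re V(\zeta)+\Im V(\zeta).\]

(b) Here $h_0=v_3\in\{0,1\}$, and $U(\zeta)=0$ gives $v_1=v_2=g_0$. So
$\Re U(i)=h_0$, whereas $U(i)=-1-i$.

(c) Here $h_0=v_3^2$ and $B(\zeta)^2=-g_0+i(h_0-g_0)$. As $a'_\zeta\ge3$ we get
$g_0=h_0=1$ and $a'_\zeta=6$. So $U(\zeta)=\pm(1+i)$, whence $v_2=-v_1-1$ and
$\rho(i)=-v_1-v_3+iv_3\ne1$. Thus $a'_i=2$ and $\omega_\infty=0$, giving $v_3=1$,
$v_1=0$ and $U=t^9+t^7-t^6+t^5+t^2$. One computes that $B(\zeta)=-i$, that
$W'(\zeta)=0$, and that the coefficient of $(t-\zeta)^3$ in $\Delta$ is $-1$.
Since $a'_\zeta=6$ we can translate $x$ over $K$ to make $C(\zeta)=0$. By
(\ref{De}) the same coefficient is then $1-i-B'(\zeta)-B'(\zeta)^3$, which does
not lie in $k$.

(d) Here $h_0\ne0$, since $\Delta$ has order 5 at $\infty$. But
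$\Im B(\zeta)^2=h_0$, whereas $B(\zeta)^2=\pm1$.

(e) Here $v_3=0$. The equations $U(\zeta)=U(-1)=0$ give $h_0=g_0=-v_1$ and
$v_2=0$. So $U(i)=g_0(-1+i)$, whereas $U(i)=1$.

(f) Here $v_4=h_1=1$. If $\kappa=1$ then $W(i)=W(\zeta)=1$, so
$V(\zeta)=1-i$, $U(i)=-i$ and $U(\zeta)=\pm i$. These give
$h_0=g_1=g_0=v_2+1=v_3-v_1$ and $v_1+v_3=0$, whence $U(-1)=\Im U(\zeta)\ne0$.
If $\kappa=-1$ then $W(i)=-i$ and $W(\zeta)=1+i$, so $V(\zeta)=1$, $U(i)=-1$
and $U(\zeta)=\pm(1-i)$. These give $h_0=g_0=g_1+1=v_2-1$, whence
$U(1)=\Re U(\zeta)\ne0$.

(g) Here $v_0=g_0=-1$ and $v_3=h_0=1$. Then $U(\zeta)=0$ gives $v_1=v_2=0$, so
that $U(-1)=1\ne0$.

This completes the deduction of Theorem \ref{main}.
\bigskip

We turn to Lemma \ref{l1}. A $K$-line through a $k$-point would span a
$k$-plane with its conjugate, and this plane would contain a $k$-line of $X$.
So there is no such line.

The cubic $X$ is reduced, since otherwise it would contain a $k$-hyperplane. If
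it has $\sigma$ singular $k$-points, the formula of Galkin and Shinder
\cite[Corollary 5.2]{GS} gives the number of its $k$-lines as
\[\frac{n_1^2-2(1+q^4)n_1+n_2}{2q^2}+q^2\sigma.\]
Hence $(n_1-1)^2+n_2-1=2q^4(n_1-\sigma)$. Adolphson and Sperber
\cite[Theorem 1.4]{AS} show, for any cubic in $\PP^5$, that
$\exp(-\sum\tau_rt^r/r)$ lies in $\mathbb{Z}[[t]]$ and is congruent modulo $p$ to
a polynomial of degree at most 1. Thus $\tau_2\equiv\tau_1^2\pmod{2p}$. We
divide the previous identity by $q^2$ and reduce it modulo $p$, or modulo 4 if
$p=2$. This gives $\tau_1^2+\tau_1+1\equiv0\pmod p$.

At a singular $k$-point we could write $f=x_0Q+H$, with $Q$ and $H$ forms in
five variables having no common non-trivial zero. Then
$n_1=1+\#\PP^4(k)-\#\{Q=0\}$. By Ax's theorem \cite{Ax} the number of affine
zeros of $Q$ is divisible by $q^2$, so $n_1\equiv1\pmod{q^2}$. This gives
$\tau_1\equiv-1\pmod q$, which is impossible. Hence $\sigma=0$, and (\ref{gs})
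follows.
\bigskip

For Lemma \ref{l2} we suppose that there is no norm solid. On the tangent
hyperplane at a point of $X(k)$ we have $f=x_0Q+H$, with $Q$ and $H$ now in
four variables. By Lemma \ref{l1} the scheme $\Gamma$ given by $Q=H=0$ has no
$K$-point. We claim that it is a smooth curve of genus 4.

If $Q$ vanished on a $k$-plane, the cone over this plane would be a norm solid.
If $H=N(w)+\ell Q$, with $\ell$ a linear form and $w$ a linear map to $E$, then
$w$ would be surjective, and $x_0+\ell=0$ would be a norm solid.

Now a geometrically integral curve of geometric genus at most 1 over a finite
field has a point. So if $\Gamma$ is geometrically integral it is smooth, since
otherwise it would have at least three singular points. If it is not, then no
component of degree at most 4 is defined over $K$. Hence $\Gamma$ consists of
three conjugate conics, or of six lines, counted with multiplicity, in orbits
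of length 3 or 6. In the latter case $Q$ is smooth or a pair of conjugate
planes, as lines on a cone pass through its vertex. Pairing lines from opposite
rulings or planes, we see in every case that $\Gamma$ is the sum of the
conjugates of a plane section defined over $E$. Thus $H=N(w)+\ell Q$, and the
claim follows.

Let $r_1,\dots,r_4\in[-2\sqrt q,2\sqrt q]$ be the roots of the real Weil
polynomial of $\Gamma$. Then $\sum r_j=q+1$ and $\sum r_j^2=q^2+8q+1$, which is
impossible for $q\ge8$. For $q=7$ each $r_j^2$ lies in $[22,28]$, and the sum
cannot be 8. Hence $q=3$.

Call a $k$-point of the quadric $Q=0$ \emph{critical} if $dQ$ and $dH$ are
dependent there. We shall prove the following.
\begin{quote}
$(*)$ A non-split quadric has no critical point, and a split quadric has at
most one. On a cone only the vertex is critical, and $dH\ne0$ there.
\end{quote}

If $Q$ is non-split then $\Gamma$ has gonality 5. There is exactly one curve of
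genus 4 and gonality 5 over $\F_3$ (see \cite[\S1]{FGH} and
\cite[Theorem 5.3]{FG}), namely
\[xy+z^2+w^2=x^3+y^3+y^2z+x^2w+xyw-y^2w-yzw+z^2w=0.\]
The point $(1,0,0,0)$ is not critical. Put $y=1$ and $x=-z^2-w^2$. Then
$\partial H/\partial z=1-w(xz+1)$ vanishes on $k^2$ only at $(z,w)=(0,1)$ and
$(1,-1)$, and $\partial H/\partial w=1$ at both.

If $Q$ is split then $H$ becomes a form $F(z,t)$ of bidegree $(3,3)$. On each
$k$-line of the quadric it is an irreducible cubic, and its derivative is a
non-zero linear form. So two critical points can be moved to $(0,0)$ and
$(\infty,\infty)$. Since $az^3+bz^2+d$ is irreducible only if $b=-d$, we can
change signs to obtain
\begin{multline*}
F=(1-z^2)(1-t^2)(1+\epsilon zt)+(z-t)(z^2-t^2)\\
+zt(b_0+b_1z+b_2t+b_3zt),\qquad\epsilon=\pm1.
\end{multline*}
The last bracket is non-zero for $z,t=\pm1$. Hence either just one $b_j$ is
non-zero, or $b_0b_1b_2b_3=-1$.

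If $b_1=b_2$ then $F$ is a ternary cubic in $1,z+t,zt$ without $k$-points. It is
thus a norm, which was excluded. Otherwise, up to interchanging $z$ and $t$,
there are two cases. If only $b_1$ is non-zero then
$F(z,-\epsilon z)=(1-z^2-\epsilon b_1z)^3$ has a root in $K$. If $b_1=1$,
$b_2=-1$ and $b_0=b_3$, then $F$ vanishes at $(i,i)$ when $\epsilon=1$. When
$\epsilon=-1$ it vanishes at $(i,-1+i)$ or $(-1-i,i)$, according as $b_0=1$ or
$-1$. So there cannot be two critical points.

If $Q$ is a cone then $H$ becomes $F=z^3+F_2z^2+F_4z+F_6$, with $F_d(t)$ a
binary form of degree $d$. At a zero of $F_2$ in $\PP^1(K)$ the value of $-F_4$
is a non-zero square in the residue field. Hence $F_2\ne0$, since otherwise
$y^2=-F_4$ would be a curve of genus 1 with 20 points over $K$. In particular
$dH\ne0$ at the vertex. Where $F_2\ne0$, the values of $x^3+x^2$ listed earlier
show that $\rho=\operatorname{disc}(F)/F_2^6$ is 1 or $\pm i$. That is,
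$\rho=1-\mu^2+i\mu$ for some $\mu\in k$.

Let $\eta^3=\eta+1$, and choose quadratic forms $\theta,\theta_0$, with
$\theta^2\equiv-F_4\pmod{F_2}$, such that
\[F^*=N(z+\theta_0+\theta\eta-F_2\eta^2)\]
has the same $F_2$ and $F_4$ as $F$. At a zero of $F_2$ we have
$F^*=Z^3-\theta^2Z+\theta^3$ with $Z=z+\theta_0$, and $Z^3-\theta^2Z$ maps $K$
onto $i\theta^3k$. We may thus choose the sign of $\theta$ at each such closed
point so that $F-F^*\in i\theta^3k$ there. The invariant of $F^*$ is
$\rho^*=(y^3-y+1)^2$ with $y=\theta/F_2$, and corresponds to $\mu=-\Im y$.

It follows that $F-F^*$ vanishes on $\PP^1(k)$. So it equals $(t^3-t)e(t)$, with
$e=e_0+e_1t+e_2t^2\ne0$. At $t=j+i$, where $j\in k$ and $F_2(t)\ne0$, write
$\rho-\rho^*=-ie(t)/F_2(t)^3$ as $R+iI$ with $R,I\in k$. Then
\begin{equation}\label{par}
R=\mu I-I^2,\qquad\mu=-\Im y.
\end{equation}
We may take $F_2$ to be $t^2+1$, $t$ or $1$.

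If $F_2=t^2+1$, let $\theta=c_0+c_1t$. Our choice of sign gives
$(e_0-e_2,e_1)=r(c_0,-c_1)$ with $r\in k$. For $j=\pm1$ we have
\[(\mu,R,I)=\bigl(jc_0-c_1,\ j(e_0+e_2),\ r(c_0+jc_1)\bigr).\]
Adding the two equations (\ref{par}) gives $r=0$, and then $e=0$.

If $F_2=t$, let $\theta=c_0+c_2t^2$ with $c_0c_2\ne0$. Then $(\m,R,I)$ is
$(c_0-c_2,e_0-e_2,e_1)$ for $j=0$, and $(-c_0-c_2,e_2-e_0+je_1,j(e_0+e_2))$ for
$j=\pm1$. We deduce that $e_1=-(c_0+c_2)(e_0+e_2)$ and
$(e_0+e_2)^2=e_0-e_2=-e_1^2$, so again $e=0$.

If $F_2=1$, a translation of $t$ makes $\theta=ct^2$, and
\[(\mu,R,I)=(cj,\ e_1-je_2,\ e_2-e_0-je_1-j^2e_2).\]
Now (\ref{par}) gives $e_1=-(e_0-e_2)^2$, $e_2=(c-e_1)e_0$ and
$(1+c)e_1+e_0^2+e_1^2=0$. The only non-zero solutions have $c=1$ and
$e=\pm(1-t^2)-t$. For these $\rho'(t)=t\pm(1-t^2)\ne0$ for all $t\in k$, while
$\partial F/\partial z\ne0$ over $t=\infty$. So only the vertex is critical, and
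$(*)$ is proved.

We now contradict $(*)$ by a global count. Call a $k$-line $\langle x,y\rangle$
a \emph{flex line} if $\nabla f(x)\cdot y=\nabla f(y)\cdot x=0$. In
characteristic 3 this means that $f$ restricts to a cube, so the line contains
exactly one point of $X(k)$. The flex lines through that point correspond to the
$k$-points of its quadric $Q$.

Let $L$ be the number of flex lines, and $c$ the number of points of
$\PP^5(k)$ at which $\nabla f=0$. We count pairs $(x,y)$ with an additive
character $\psi$. The eight non-trivial combinations of the two equations are
equivalent under $GL_2(k)$, and each gives the sum $3^6(1+2c)$. There are 2913
dependent pairs, all of them solutions. Hence
\[2913+48L=3^{10}+8\cdot3^4(1+2c),\qquad L=1183+27c.\]

Call a flex line $\ell$ \emph{special} if the map $v^2\mapsto\nabla f(v)$ on
$\operatorname{Sym}^2\ell$ has a kernel. Restricting to the tangent hyperplane
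shows that this kernel has dimension $2-\operatorname{rank}(dQ,dH)$, which is at
most 1 by $(*)$. The three kinds of quadric have 10, 16 and 13 points
respectively. So $(*)$ shows that the number $L^*$ of special lines is at most
$L/13$, with equality only if every $Q$ is a cone.

Let $M_\pm$ count the pairs $(x,y)$ with $\nabla f(x)=\pm\nabla f(y)$. If the
quadratic form $\nabla f(x)\cdot v$ has corank $j(v)$, its Gauss sum has square
$3^6(-3)^{j(v)}$. Therefore
\[2M_++M_-=\sum_{v\in k^6}\bigl(2\cdot3^{j(v)}+(-3)^{j(v)}\bigr)
\ge3\cdot729+3\cdot728=4371.\]
Dependent pairs contribute $2915+16c$ to the left side. An independent pair
spans a special line, since $\nabla f(x)\cdot x=0$ identically. Such a line
contributes 8 to $M_+$ if its kernel is spanned by a split form, 16 to $M_-$ if
by an irreducible form, and nothing if by a square. So there are at least $91-c$
special lines of the first two kinds.

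If $\nabla f(x)=0$, the flex lines through $x$ form a quadric in $\PP^4$. This
has at least 13 points by Warning's theorem \cite{Warn}, and each of these lines
is special with kernel $x^2$. Thus
\[91+12c\le L^*\le L/13=91+27c/13.\]
Hence $c=0$, every $Q$ is a cone, and $n_1=91$. But then $\tau_1=-10$, contrary
to Lemma \ref{l1}. This proves Lemma \ref{l2}.
\bigskip

We next prove Lemma \ref{l3}, beginning with the case $\Delta\ne0$. Treat the
$\alpha_j,\beta_j,\gamma$ as independent coordinates, and let $Y$ be either
$\{\alpha_1\alpha_2\alpha_3\Delta\ne0\}$ or $\{\alpha=0,\ \Delta\ne0\}$. Let
$\mathcal M$ be the direct image with compact supports of the Kummer sheaf
$\mathcal L_\chi(D)$ under $Y\times\mathbb A^3\to Y$. The group $S_3$ acts by
permuting indices. Our sum is the alternating trace, on a stalk of $\mathcal M$,
of Frobenius composed with a 3-cycle.

We compute $\mathcal M$ by fibring over $u=w_3$ and completing the fibres to
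projective planes. On projective space the Kummer sheaf of a quadratic form,
extended by zero, has no cohomology if the rank is even, and one-dimensional
cohomology if the rank is odd. As $\delta$ is square-free our conics have rank
at least 2, so the planes contribute
$H^1_c(\mathbb A^1,\mathcal L_\chi(\delta))(-1)$ in degree 3. The lines at
infinity contribute only at $u^2=4\alpha_1\alpha_2$, and not at all if
$\alpha=0$.

It follows that $\mathcal M$ is a lisse sheaf in degree 3. One constituent is
$\mathcal H(-1)$, where $\mathcal H$ is the first cohomology of $y^2=\delta(u)$,
or equivalently of its Jacobian $y^2=\Phi(x)$. The others, present only if
$\alpha\ne0$, are the three sheaves $\mathcal L_\chi(\alpha_j)(-1)$. These are
distinct and are permuted by the 3-cycle, so they contribute nothing to the
trace. The sheaf $\mathcal H$ is geometrically irreducible, since the
$j$-invariant is not constant on $Y$. Hence the actions of $S_3$ on it coming
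from $\mathcal M$ and from $\Phi$ differ by a character, which is trivial on
3-cycles. This gives the first assertion.

Now let $\Delta=0$. We claim that, after a translation, either $D=N+R$ with $R$
a quadratic form, or (\ref{exc}) holds. This is clear if $\alpha=\beta=0$.
Otherwise $\delta$ has a finite multiple root. At this root the matrix $M(u)$ of
the conic has a null vector $v$ with $v^TM'v=0$. If $v$ were at infinity we
would get $v_1v_2=0$, and then $\alpha=\beta=0$. So $v$ gives an affine singular
point of the surface $D=0$.

Every point of this surface at infinity has degree divisible by 3. So it
contains no line defined over an extension of degree prime to 3. It is not a
union of three conjugate planes, as $(\alpha,\beta)\ne(0,0)$. Hence it is
normal, and has at most four singular points. The line through two of them lies
on the surface, so their orbits have length 1 or 3. A rational singular point
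gives $D=N+R$. Three conjugate ones span a $k$-plane $\Lambda=0$, on which $D$
splits into three conjugate factors. Comparing leading parts, we can translate
so that $D=N(w)+\Lambda\Lambda_1$ with $\Lambda_1$ affine. Then $\Lambda_1$
vanishes at the three points, so $\Lambda_1=c\Lambda$, and the claim follows.

If $D=N+R$ then $\delta_0=\delta_1=0$ and $\mu=\delta_2=-4\det R$. Summing over
lines through the origin gives $qa(D)=\sum_{\PP^2(k)}\chi(R)$. Thus
$a(D)=\chi(\mu)$ unless $R$ has rank 1. In that case we have (\ref{exc}) with
$m=0$, and $a(D)=\chi(c)q$.

For (\ref{exc}) in general we have $\delta=cu^2(l_3u+m)^2$, so that $\mu=cm^2$.
Let $m\ne0$ and $\epsilon=\chi(c)$. If $l=0$ then $a(D)=\epsilon(q+1)$
directly. Otherwise the $q^3-qa(D)$ solutions of $z^2=D$ correspond to the pairs
$w\in E$, $\nu\in k[y]/(y^2-c)$ with
\[N(w)=-c\nu\bar\nu,\qquad\Tr(lw)+m=(\nu+\bar\nu)/2.\]
We detect the second equation with additive characters and, for $w\ne0$, the
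first with multiplicative characters $\varphi$. The trivial additive character
contributes $q^4-\epsilon q^3+\epsilon q$, and the others contribute $\epsilon$
from $w=0$. With $\kappa=m/(4cN(l))$, the Hasse--Davenport relation for the
Gauss sums $g(\varphi)$ gives
\[q^4-q^2a(D)=q^4-\epsilon q^3+\epsilon q+\epsilon
+\frac{\epsilon}{q-1}\sum_\varphi
\bigl(g(\varphi)g(\bar\varphi)\bigr)^3\varphi(-\kappa).\]
The sum is $1+q^3\sum_{\varphi\ne1}\varphi(\kappa)$. Hence $a(D)=\epsilon$ if
$\kappa=1$, and $a(D)=\epsilon(q+1)$ otherwise. None of these case distinctions
changes over $K$, so Lemma \ref{l3} is proved.
\bigskip

Finally we prove Lemma \ref{l4}. In characteristic 3, translations change
neither $A$ nor $\Delta$. For a ternary quadratic form $M$ and a linear form
$\Lambda$ we have
\begin{equation}\label{adj}
\det(M+c\Lambda^2)=\det M+c\,(\operatorname{adj}M)(\Lambda).
\end{equation}
Near a finite bad point, a translation gives $D_t=N(w)+c\Lambda^2+sR(s,w)$ with
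$\Lambda=\Tr(lw)+m$. Taking $M=uw_1w_2+sR$ in (\ref{adj}), we find that
\begin{equation}\label{loc}
\delta\in(u,s)^2,\qquad\delta\equiv cu^2(l_3u+m)^2\pmod s.
\end{equation}
If $m\ne0$, Hensel's lemma splits $\delta$ into two binary quadratic forms, with
discriminants divisible by $s^2$ and $s$ respectively. Thus $s^3\mid\Delta$.

If $m=0$ then $\delta_4$ is a unit, $s$ divides $\delta_1,\delta_2,\delta_3$,
and $s^2\mid\delta_0$. Hence $s^2\mid B$ and
$C\equiv\delta_4\delta_1^2\pmod{s^3}$. By (\ref{adj}) we have
$\delta_1\equiv4cl_1l_2R(0,0)s\pmod{s^2}$. If $t\in k$ then $R(0,0)\ne0$, since
$X$ has no singular $k$-point. So $s^3\nmid C$ in that case.

At infinity put $s=1/t$ and $\tilde D(w)=t^{-3}D_t(tw)$. This multiplies $A$ by
$t^{-3}$ and $\Delta$ by $t^{-18}$. Write the quartic attached to $\tilde D$ as
$t\delta^*$.

If $\lambda=mx_1$ then $\tilde D=m^2t+G(s,1,w)$. So $\delta^*$ is a polynomial
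in $s$, and at $s=0$ it is quadratic in $u$ with leading coefficient $m^2=1$.

Otherwise (\ref{inf}) gives $\tilde D=N(w)+t\Lambda^2+sR(s,w)$, where $R$ is a
polynomial and $\Lambda=\lambda(1,w)+s\lambda_1(1,w)$. By (\ref{adj}),
$\delta^*$ is again a polynomial in $s$. It satisfies (\ref{loc}) with $c=1$ and
$m=\lambda(1,0)\ne0$.

In both cases $A$ and $\Delta$ have degrees at most 4 and 24, with $A(\infty)=1$
and $\Delta(\infty)=0$. In the second case the argument above shows that
$\Delta$ vanishes to order at least 3 at $\infty$. This proves Lemma \ref{l4},
and with it the theorem.

\end{document}
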